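\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}

\begin{document}

\title[A variation of the BFC-theorem]{A short proof of Shumyatsky's variation of the BFC-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{20F12, 20F24}

\begin{abstract}
Let $G$ be a group in which, for each fixed $a\in G$, the commutator $[a,x_1,\dots,x_k]$ takes at most $n$ values. Shumyatsky proved that $\gamma_{k+1}(G)$ is then finite, of order bounded in terms of $k$ and $n$. We give a short proof of this theorem in which the only result quoted is Schur's theorem on groups whose centre has finite index. The main step is a counting argument showing that $\gamma_{k+1}(G)$ is generated by at most $2n^2$ of these commutators. With one more lemma the bound can be made independent of $k$.
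\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $k,n$ be positive integers. A left-normed commutator $[x_1,\dots,x_k]$ with entries in $G$ is called a $\gamma_k$-value. These elements generate the term $\gamma_k(G)$ of the lower central series. For $a\in G$ put
$$X_k(a)=\{[a,x_1,\dots,x_k];\ x_1,\dots,x_k\in G\},\qquad |a|_k=|X_k(a)|.$$
In particular, $|a|_1$ is the number of conjugates of $a$. By the BFC-theorem of B. H. Neumann \cite{bhn}, a common bound for the numbers $|a|_1$ forces $G'$ to be finite. Shumyatsky \cite[Theorem 1.1]{shu} found the following generalization, and the aim of this note is to give a short proof of it.

\begin{theorem}\label{main}
If $|x|_k\leq n$ for all elements $x$ of a group $G$, then the order of $\gamma_{k+1}(G)$ is finite and $(k,n)$-bounded.
\end{theorem}

Here and below a quantity is called $(a,b,\dots)$-bounded if it has a finite upper bound depending on $a,b,\dots$ alone. Since $X_k(x)\subseteq\gamma_{k+1}(G)$, the theorem gives the following characterization, also from \cite{shu}.

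\begin{corollary}
The finite-by-nilpotent groups are exactly the groups on which the function $x\mapsto|x|_k$ is bounded for some $k$.
\end{corollary}

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{shu} (see also the exposition \cite{troya}). It reduces the problem to finite groups by means of a theorem of Detomi, Morigi and Shumyatsky \cite{dms} and P. Hall's theorem on residual finiteness. A nilpotent subgroup of bounded index and class is then constructed, using results on commuting probability \cite{DS}, coprime action and Hall's nilpotency criterion. After several further inductions the proof ends with an appeal to another generalization of the BFC-theorem \cite{glasgow}.

Our proof needs none of these results, nor the BFC-theorem itself. The new step is Theorem \ref{generation}, which says that $2n^2$ suitable $\gamma_{k+1}$-values generate $\gamma_{k+1}(G)$. The idea is that a commutator $[a,b,x_2,\dots,x_k]$ lies both in $X_k(a)$ and in $\langle X_k(b)\rangle$. Suppose that a chain of subgroups is built by adjoining the sets $X_k(b)$ one at a time. A suitable single set $X_k(a)$ then meets at least half of the layers of the chain, and so the chain is short.

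To find $a$ we use random subproducts, a standard device in computational group theory (see Babai, Cooperman, Finkelstein, Luks and Seress \cite{bcfls}). Once the number of generators is bounded, we follow the pattern usual in questions on conciseness of words: apply Schur's theorem and then bound the orders of the generators. Two elementary observations are taken from \cite{shu} and proved again here, namely the estimates in Lemma \ref{conj} and the inclusion (\ref{engel}).

The parameter $k$ enters our bound at only one point. In the last section, which is not needed for Theorem \ref{main}, we remove this dependence.

\begin{theorem}\label{uniform}
If $|x|_k\leq n$ for all elements $x$ of a group $G$, then the order of $\gamma_{k+1}(G)$ is $n$-bounded.
\end{theorem}

{\bf Notation.} We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, so that
$$[xy,z]=[x,z]^y[y,z]\quad\text{and}\quad[x,yz]=[x,z][x,y]^z.$$
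The conjugacy class of $x$ is denoted by $x^G$, and the upper central series of $G$ by $1=Z_0(G)\leq Z_1(G)\leq\cdots$. We set $X_0(a)=\{a\}$. Thus, for every $i\geq0$, we have $a\in Z_i(G)$ if and only if $X_i(a)=\{1\}$.

\section{Preliminaries}

We use Schur's theorem in its usual quantitative form (see \cite[10.1.4]{rob} and its proof).

\begin{theorem}\label{schur}
If the centre of a group $H$ has finite index $s$, then $H'$ has finite $s$-bounded order.
\end{theorem}

\begin{lemma}\label{conj}
For any element $a$ of a group $G$ the subgroup $\langle X_k(a)\rangle$ is normal in $G$. If $|a|_k\leq n$, then $|y^G|\leq n$ for all $y\in X_{k-1}(a)$, and $|d^G|\leq n^2$ for all $d\in X_k(a)$.
\end{lemma}
\begin{proof}
For $y\in X_{k-1}(a)$ and $g,h\in G$ we have $y^g=y[y,g]\in yX_k(a)$ and
$$[y,g]^h=[y,h]^{-1}[y,gh]\in X_k(a)^{-1}X_k(a).$$
All three statements follow.
\end{proof}

The next lemma is the random subproduct argument (cf.\ \cite{bcfls}).

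\begin{lemma}\label{half}
Let $C_1,\dots,C_m$ be proper subgroups of a group $G$. Then there is $a\in G$ such that $a\notin C_i$ for at least $m/2$ indices $i$.
\end{lemma}
\begin{proof}
Choose $g_i\in G\setminus C_i$ and let $a=g_1^{\epsilon_1}\cdots g_m^{\epsilon_m}$, where $(\epsilon_1,\dots,\epsilon_m)$ is uniformly distributed in $\{0,1\}^m$. Given $i$, let $j$ be the least index with $g_j\notin C_i$. Once all exponents other than $\epsilon_j$ are fixed, the two possibilities for $a$ have the form $uv$ and $ug_jv$, with $u\in C_i$. They cannot both lie in $C_i$, as this would give $v\in C_i$ and then $g_j\in C_i$. Hence $a\notin C_i$ with probability at least $1/2$. The expected number of indices $i$ with $a\notin C_i$ is therefore at least $m/2$.
\end{proof}

\section{Generators of $\gamma_{k+1}(G)$}

This section contains the main step of the proof.

\begin{theorem}\label{generation}
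If $|x|_k\leq n$ for all elements $x$ of a group $G$, then $\gamma_{k+1}(G)$ is generated by a set of $\gamma_{k+1}$-values of size at most $2n^2$.
\end{theorem}
\begin{proof}
Let $b_1,\dots,b_m$ be elements of $G$ for which the normal subgroups $N_i=\langle X_k(b_1),\dots,X_k(b_i)\rangle$ form a strictly increasing chain
$$1=N_0<N_1<\dots<N_m.$$
It is enough to show that $m\leq2n$. Indeed, the last term of a longest such chain contains $X_k(b)$ for every $b\in G$, and so it equals $\gamma_{k+1}(G)$.

For $i=1,\dots,m$ set
$$C_i=\{x\in G;\ [x,b_i,x_2,\dots,x_k]\in N_{i-1}\text{ for all }x_2,\dots,x_k\in G\}.$$
Define $L_i$ by $L_i/N_{i-1}=Z_{k-1}(G/N_{i-1})$. Then $x\in C_i$ means precisely that $x$ commutes with $b_i$ modulo $L_i$, so $C_i$ is a subgroup. Since $X_k(b_i)\not\subseteq N_{i-1}$, the element $b_i$ is not central modulo $L_i$, that is, $C_i\neq G$.

By Lemma \ref{half} there is $a\in G$ such that $a\notin C_i$ for at least $m/2$ indices $i$. For each of these indices choose a commutator
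$$d_i=[a,b_i,x_2,\dots,x_k]\notin N_{i-1},$$
where $x_2,\dots,x_k$ may depend on $i$. As $X_k(b_i)\subseteq N_i$, the image of $b_i$ in $G/N_i$ lies in $Z_k(G/N_i)$. Hence the image of $[a,b_i]$ lies in $Z_{k-1}(G/N_i)$, and so $d_i\in N_i\setminus N_{i-1}$. Thus the elements $d_i$ are pairwise distinct. They all belong to $X_k(a)$, whence $m/2\leq n$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Put $K=\gamma_{k+1}(G)$. By Lemma \ref{conj}, each of the generators provided by Theorem \ref{generation} has centralizer of index at most $n^2$. Hence $[K:Z(K)]\leq n^{4n^2}$, and $K'$ has $n$-bounded order by Theorem \ref{schur}. The hypothesis is inherited by $G/K'$, so we may assume that $K$ is abelian. It now suffices to show that every $\gamma_{k+1}$-value $d$ has order at most $n^{k+1}$, since this gives $|K|\leq n^{2(k+1)n^2}$.

Write $d=[y,g]$, where $y$ is a $\gamma_k$-value and $g\in G$. Since $K$ is abelian and normal, the map $\delta\colon v\mapsto[v,g]$ is an endomorphism of $K$, and $[v,g]=[g,v^{-1}]$ for all $v\in K$. Therefore
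\begin{equation}\label{engel}
\delta^k(K)\subseteq X_k(g),
\end{equation}
so $\delta^k(K)$ is a subgroup of order at most $n$.

By Lemma \ref{conj} we have $|y^G|\leq n$, so $y$ commutes with $g^e$ for some positive integer $e\leq n$. Thus
$$1=[y,g^e]=d\,d^g\cdots d^{g^{e-1}}.$$
Now write $K$ additively. Conjugation by $g$ is the endomorphism $1+\delta$, and the last equation reads $\sum_{i=0}^{e-1}(1+\delta)^id=0$. As a polynomial in $\delta$, the sum has constant term $e$. Hence $ed=\delta q(\delta)d$ for some polynomial $q$ with integer coefficients. Applying this relation $k$ times, we get
$$e^kd=\delta^kq(\delta)^kd\in\delta^k(K).$$
So the order of $d$ is at most $e^kn\leq n^{k+1}$, and Theorem \ref{main} is proved. \qed

\section{A bound independent of $k$}

To prove Theorem \ref{uniform} we only have to replace the estimate $n^{k+1}$ by one that does not involve $k$. We do this by looking for commutators all of whose powers are commutators of the same kind. This idea comes from the work of Brazil, Krasilnikov and Shumyatsky \cite{bks} and of Fern\'andez-Alcober and Morigi \cite{fam} on uniform conciseness.

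\begin{lemma}\label{small}
Suppose that $|x|_k\leq n$ for all $x\in G$ and that $K=\gamma_{k+1}(G)$ is abelian. If $X_k(a)\neq\{1\}$, then $X_k(a)$ contains a nontrivial element of order at most $n$.
\end{lemma}
\begin{proof}
For $i\geq0$ let $A_i$ be the normal closure of $X_i(a)$ in $G$, so that $[A_i,G]\leq A_{i+1}$. Take the least $j\in\{1,\dots,k\}$ such that all the maps
$$\varphi\colon A_j\to K,\qquad\varphi(u)=[u,x_{j+1},\dots,x_k]\qquad(x_{j+1},\dots,x_k\in G)$$
are homomorphisms. Such a $j$ exists because for $j=k$ the only map in question is the inclusion. An element of $A_j$ is killed by all these maps if and only if it lies in $Z=Z_{k-j}(G)$.

1. The case where $[A_{j-1},A_j]\not\leq Z$. The centralizer of $A_j$ modulo $Z$ is normal in $G$ and does not contain $A_{j-1}$, so it misses some $y\in X_{j-1}(a)$. We can therefore choose $\varphi$ so that the map $u\mapsto\varphi([y,u])$ is nontrivial on $A_j$. This map is a homomorphism, because $[y,uv]=[y,v][y,u]^v$ and $\varphi$ is a homomorphism from $A_j$ to an abelian group. Its image is a nontrivial subgroup contained in $X_k(a)$, and the lemma follows.

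2. The case where $[A_{j-1},A_j]\leq Z$. For $u,v\in A_{j-1}$ and $x_j\in G$ we have
$$[uv,x_j]=[u,x_j]\,[u,x_j,v]\,[v,x_j].$$
The three factors lie in $A_j$, and the middle one lies in $Z$. So all the maps $u\mapsto\varphi([u,x_j])$ are homomorphisms on $A_{j-1}$, and the minimality of $j$ gives $j=1$. Choose $x_1,\dots,x_k$ with $d=[a,x_1,\dots,x_k]\neq1$. The image of the corresponding homomorphism $u\mapsto\varphi([u,x_1])=\varphi([x_1,u])^{-1}$ on $A_0$ contains $d$ and is contained in $X_k(x_1)^{-1}$. Hence $d$ has order at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Put $K=\gamma_{k+1}(G)$. We saw in Section \ref{proof} that $|K'|$ is $n$-bounded, so we may assume that $K$ is abelian. We show by induction on $|a|_k$ that every element of $X_k(a)$ has order at most $n^{|a|_k-1}$. This is clear if $|a|_k=1$. Otherwise, let $d\in X_k(a)$ be the element given by Lemma \ref{small}. Its normal closure $D$ is abelian and so has exponent at most $n$. The elements $1$ and $d$ of $X_k(a)$ have the same image in $G/D$, whence $|aD|_k<|a|_k$. The claim follows by applying the induction hypothesis in $G/D$.

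Thus every $\gamma_{k+1}$-value has order at most $n^{n-1}$, and Theorem \ref{generation} yields $|K|\leq n^{2n^2(n-1)}$.
\end{proof}

\end{document}
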